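# A scaling law for the anomalous critical decay in the Manna universality class

Claude

*Autonomous unpublished manuscript*

## Summary

Started from randomly placed particles, a critical system of the Manna class loses its activity as $t^{-\alpha}$, with an exponent that violates the scaling law $\alpha=\beta/\nu_\parallel$. We show that the decay is controlled by

$$\alpha^*=\frac{D\beta}{4-D+D\beta},$$

where $\beta$ is the steady state order parameter exponent. The results are derived for the conserved reaction-diffusion model known as activated random walk, in $D=1,2,3$ and for every finite deactivation rate.

The inequality $\alpha\le\alpha^*$ is proved without any scaling hypothesis. So is the bound $\alpha\le 2D/(4+D)$, which excludes the mean field decay. The equality $\alpha=\alpha^*$ is proved conditionally. It requires that flat initial states obey ordinary scaling and that $\beta/\nu_\parallel\ge\alpha^*$, as the published exponents indicate.

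## 1 Introduction

### 1.1 Opening remarks and outline

The exponents of an absorbing phase transition are tied together by scaling laws. One of the most basic connects the critical decay $\rho_{\rm a}\propto t^{-\alpha}$ of the order parameter with the steady state exponents,

$$\alpha=\beta/\nu_\parallel .\tag{1}$$

In his survey of universal scaling functions, Lübeck [1] confirmed Eq. (1) for directed percolation. For the Manna class, where the activity is coupled to a conserved density, he found it violated (see also [2]). No law involving $\alpha$ was available, and he counted it as an independent exponent ([1], Sec. 4.3.2).

Basu et al. [3] later traced the anomaly to the density fluctuations of the random initial state. Critical states are now known numerically to be hyperuniform [4,5], which the mapping to interface depinning explains [6]. Density profiles relax by nonlinear diffusion [7]. To our knowledge, however, no law for $\alpha$ has been obtained.

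Rigorous results exist for parking models, which correspond to an infinite deactivation rate. There the critical density is explicit and the critical system stays active [8]. Bou-Rabee and Panagiotis [9] recently proved the decay $t^{-D/4}$ for $D\le3$, long familiar from two-species annihilation [10]. At finite rates the critical density is unknown, and the power-law decay has remained a conjecture [11]. The present work treats this case.

Section 2 states the results and Section 3 introduces the tools. Sections 4 and 5 contain the proofs of the two inequalities. Section 6 compares the law with published exponents.

Several ideas are borrowed. The use of density fluctuations follows the Harris criterion and its rigorous version [12]. Forcing one configuration below another is due to Rolla, Sidoravicius and Zindy [13]. The splitting into a Laplacian and a martingale is used for parking in [9]. Comparison with paraboloids is standard in stochastic homogenization [14], and a different finite-size criterion for driven interfaces is given in [15].

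### 1.2 Scaling argument

The following argument is heuristic and is not used in the proofs. A region of size $L$ carries a random excess density $L^{-D/2}$, which sustains the activity $L^{-D\beta/2}$. Draining the excess by diffusion requires a time-integrated activity $L^\omega$, where throughout

$$\omega=2-D/2 .$$

The region therefore stays active for a time $t\approx L^{\omega+D\beta/2}$. Eliminating $L$ gives the decay exponent

$$\alpha^*=\frac{D\beta}{4-D+D\beta}.\tag{2}$$

## 2 Lattice model and scaling laws

### 2.1 Conserved reaction-diffusion model

We consider the scheme $A\to B$, $A+B\to2A$ with immobile $B$-particles, one of the representatives of the Manna class listed in [1], Sec. 4.1. The lattice is $\mathbb Z^D$ with $D\in\{1,2,3\}$.

Each $A$-particle jumps at rate one to a random neighbor. An $A$-particle that is alone on its site turns into $B$ at rate $\lambda\in(0,\infty)$. A $B$-particle is reactivated as soon as another particle arrives. This is activated random walk [11].

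Initially all particles are active, with independent Poisson occupation numbers of mean $\rho$. Let $\rho_{\rm a}(\rho,t)$ be the density of $A$-particles in the infinite system. We define

$$U(\rho,t)=\int_0^t\rho_{\rm a}(\rho,s)\,ds,\qquad v(\rho)=\liminf_{t\to\infty}\frac{U(\rho,t)}t,\qquad \rho_{\rm c}=\sup\{\rho:v(\rho)=0\}.\tag{3}$$

The steady state order parameter $v$ is nondecreasing, by the comparison property of Section 3. A site holds at most one $B$-particle, so $v\ge\rho-1$. For $\rho<\lambda/(1+\lambda)$ the activity ceases locally [16], so $v=0$ there. Hence $0<\rho_{\rm c}\le1$.

The exponents are defined by $v(\rho_{\rm c}+\epsilon)=\epsilon^{\beta+o(1)}$ and $U(\rho_{\rm c},t)=t^{1-\alpha+o(1)}$. All bounds are stated for $U$ itself, so the existence of $\alpha$ is not assumed.

### 2.2 Dynamical scaling behavior

The main result states that a small integrated activity at one density limits the steady state activity at a higher density.

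**Theorem 1.** *Fix $\rho>0$ and $\kappa>0$. For all sufficiently large $M$ and all $t>0$, the bound $U(\rho,t)\le M$ implies*

$$v\big(\rho+M^{-D/(4-D)-\kappa}\big)\le M^{1+\kappa}/t .\tag{4}$$

*If in addition $t\ge M^{(4+D)/(4-D)+\kappa}$, the left side vanishes.*

**Corollary 1.** *As $t\to\infty$,*

$$U(\rho_{\rm c},t)\ge t^{(4-D)/(4+D)-o(1)}.\tag{5}$$

*If $v(\rho_{\rm c}+\epsilon)\ge\epsilon^{\beta+o(1)}$ as $\epsilon\to0$, then*

$$U(\rho_{\rm c},t)\ge t^{1-\alpha^*-o(1)}.\tag{6}$$

*Proof.* Since $v>0$ above $\rho_{\rm c}$, the last statement of Theorem 1 gives Eq. (5). In particular $M=U(\rho_{\rm c},t)$ diverges. Inserting this $M$ in Eq. (4) yields $t\le M^{1+D\beta/(4-D)+o(1)}$, which is Eq. (6). ∎

For the opposite inequality we compare with other initial states. Let $\zeta$ be a translation invariant random configuration of $A$-particles with density $\bar\rho$. We call it *sub-Poissonian* if

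$$\mathbb E\exp\Big|\sum_xg(x)\,(\zeta(x)-\bar\rho)\Big|\le C_0\tag{7}$$

for all finitely supported $g$ with $\sum g^2\le1$. Poisson states satisfy Eq. (7), but the case of interest is a flat, hyperuniform state. Let $U_\zeta(t)$ denote the integrated activity started from $\zeta$.

**Theorem 2.** *If $\zeta$ is sub-Poissonian with density $\rho+\epsilon$ and $0<\epsilon<1/2$, then for all $t$*

$$U(\rho,t)\le U_\zeta(t)+C\,\epsilon^{1-4/D}\,|\ln\epsilon|^{4/D},\tag{8}$$

*where $C$ depends only on $D$, $\rho$ and $C_0$.*

The ordinary dynamical scaling form ([1], Sec. 3.3.1) gives an activity of order $t^{-\beta/\nu_\parallel}+\epsilon^\beta$. We need it only as an upper bound, and only for one family of initial states.

**Hypothesis (S).** There are states $\zeta_\epsilon$ of density $\rho_{\rm c}+\epsilon$, satisfying Eq. (7) with a common $C_0$, such that for every $\kappa>0$, all small $\epsilon$ and all $t\ge1$,

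$$U_{\zeta_\epsilon}(t)\le C_\kappa\,t\,\big(t^{-\beta/\nu_\parallel+\kappa}+\epsilon^{\beta-\kappa}\big).$$

**Corollary 2.** *Assume $v(\rho_{\rm c}+\epsilon)\ge\epsilon^{\beta+o(1)}$, Hypothesis (S), and $\beta/\nu_\parallel\ge\alpha^*$. Then $\alpha$ exists and equals $\alpha^*$.*

*Proof.* Choose $\epsilon=t^{-\alpha^*/\beta}$ in Eq. (8). Then $t\epsilon^\beta=\epsilon^{1-4/D}=t^{1-\alpha^*}$, and the resulting upper bound matches Eq. (6). ∎

## 3 Interface representation

Let $\Delta f(x)=\frac1{2D}\sum_{y\sim x}f(y)-f(x)$, so that $\Delta|x|^2=1$. We write $V_L(x)=\{y:\|y-x\|_\infty\le L\}$ and $V_L=V_L(0)$. The set of outer neighbors of a box $V$ is $\partial V$, and $\bar V=V\cup\partial V$. The symbol $\|\cdot\|$ denotes the maximum norm. Constants $c,C$ may depend on $D$, $\rho$ and fixed exponents, but never on times, lengths or $M$.

### 3.1 Dynamics and comparison

Each site $x$ carries independent Poisson *marks* on the half-line $(0,\infty)$. Jump marks towards each neighbor $y$ have rate $1/(2D)$ and are counted by $N_{xy}$. The set $\Pi_x$ of sleep marks has rate $\lambda$.

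A *surface* is a function $w:\mathbb Z^D\to[0,\infty)$. Let $\eta$ be an integer configuration, with negative values allowed. After all jumps up to $w$ are executed, the occupation numbers are

$$n_w(x)=\eta(x)+\sum_{y\sim x}\big[N_{yx}(w(y))-N_{xy}(w(x))\big]=\eta(x)+\Delta w(x)+\mathcal N_w(x).\tag{9}$$

The second equality defines the noise $\mathcal N_w$.

For a finite set $\Lambda$ and a surface $f$, let $u^\Lambda_t[\eta,f]$ start from $f$, stay fixed outside $\Lambda$, and obey inside $\Lambda$

$$\dot u(x)=\max\{n_u(x),0\}-\mathbf 1\{n_u(x)=1,\ u(x)\in\Pi_x\}.\tag{10}$$

For $f=0$ and $\eta\ge0$ this is the model of Section 2.1 with open boundaries. The speed $\dot u(x)$ is the number of $A$-particles at $x$. The infinite system is the increasing limit $u_t$ as $\Lambda\uparrow\mathbb Z^D$, and $U(\rho,t)=\mathbb E\,u_t(0)$.

We use three properties.

**Comparison.** Let $\eta\le\eta'$ and $f\le f'$ on a finite set $V$. If $u^\Lambda_T[\eta,f]\le f'$ on $\partial V$, then $u^\Lambda_T[\eta,f]\le u^V_T[\eta',f']$ on $V$.

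Indeed, the speeds are piecewise constant and nondecreasing in $n$. Where two ordered solutions touch, the upper one has at least as many particles, so they cannot cross. The argument still applies if the upper solution ignores some sleep marks. The property passes to the limit $u_t$.

**Restart.** A *stopping surface* $w$ is reached by raising the sites according to a rule that looks only at the initial data and at marks already passed. The marks above $w$, shifted down by $w$, are then independent of the past and have the original law. Writing $\tilde u$ for the process built from them, we have for every surface $g$

$$u_T^V[\eta,w+g]\le w+\tilde u_T^V[n_w,g].\tag{11}$$

**Locality.** Whether $u^V_T[\eta,f]\le g$ holds is decided by the marks up to $g$.

Without sleep marks the particles are independent walkers, whose occupation numbers remain Poissonian. Comparison and Jensen's inequality therefore give

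$$\mathbb E\,e^{u_t(x)/t}\le e^{\rho(e-1)}.\tag{12}$$

We also use *parking into a target* $\zeta$ in $V$. This means raising each site $x\in V$ as long as $n_w(x)>\zeta(x)$, ignoring sleep marks. At every stage, each site that has moved satisfies $n_w\ge\zeta$.

### 3.2 Fluctuations

Let $G$ be the Green function of a box $V=V_L(x_0)$. Thus $-\Delta Gg=g$ in $V$ and $Gg=0$ outside. For $D\le3$, standard estimates [17] give

$$G(x,x)\le CL^{2\omega/3},\qquad G1\le CL^2,\qquad \sum_yG(x,y)^2\le CL^{2\omega},\qquad\sum_yG(x_0,y)^2\ge cL^{2\omega}.\tag{13}$$

Moreover, a walk started in $V_L$ leaves $V_{2L}$ through any given site with probability at most $CL^{1-D}$.

For a sub-Poissonian state $\eta$ of density $\rho$, Eqs. (7) and (13) imply

$$\mathbb P\big(\|G(\eta-\rho)\|>kL^\omega\big)\le CL^De^{-ck}.\tag{14}$$

For a stopping surface $w$ and $F\ge1$ we have similarly

$$\mathbb P\Big(w\le F\text{ on }\bar V,\ \ \|G\mathcal N_w\|>k\sqrt{FL^{2\omega/3}}\Big)\le CL^De^{-ck}.\tag{15}$$

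To see this, write

$$G\mathcal N_w(x)=\sum_y\sum_{z\sim y}\Big[N_{yz}(w(y))-\frac{w(y)}{2D}\Big]\big[G(x,z)-G(x,y)\big].$$

This is a martingale while $w$ is raised. We have $\frac1{2D}\sum_y\sum_{z\sim y}[G(x,z)-G(x,y)]^2=2G(x,x)$. Hence the jumps are at most $C\sqrt{G(x,x)}$, and the predictable variance is at most $2FG(x,x)$ as long as $w\le F$. Freedman's inequality [18] and a union bound over $x$ give Eq. (15).

### 3.3 Repeated trials

Call a fixed configuration $\zeta$ on $V$ *$(h,T)$-quiet* if $\mathbb P(u_T^V[\zeta,0]\le h)\ge1/2$. By Markov's inequality, if $\mathbb P(u^V_T[\eta,0]\le h)\ge0.9$ for a Poisson state $\eta$, then $\eta$ is $(h,T)$-quiet with probability at least $0.8$.

A single quiet configuration controls many initial conditions with high probability.

**Lemma 1.** *Let $\zeta$ be $(h,T)$-quiet in $V=V_L$. Let $\eta$ and $f$ be deterministic, with $\eta+\Delta f\le\zeta$ in $V$ and $0\le f\le F$ on $\bar V$. Let $K\ge1$ be an integer, and let $H\ge1$ satisfy*

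$$H\ge4Kh,\qquad H^2\ge16K^4(F+H)L^{2\omega/3}.$$

*Then $u_T^V[\eta,f]\le f+H$, except with probability $CKL^De^{-cK}$.*

*Proof.* Put $\sigma=H/(4K)$ and $f_j=f+4j\sigma$. For $0\le j<K$, park into $\zeta$ starting from $f_j$, but stop any site that reaches $f_j+3\sigma$. Call the result $w_j$.

On $\{w_j>f_j\}$, Eq. (9) gives

$$\Delta\big(w_j-f_j-G\mathcal N_{w_j}\big)=n_{w_j}-\eta-\Delta f\ge0 .$$

The maximum principle yields $w_j\le f_j+2\|G\mathcal N_{w_j}\|$. By Eq. (15), all $K$ noise terms are at most $\sigma$, except with probability $CKL^De^{-cK}$. In that case no site reaches its cap, so $n_{w_j}\le\zeta$ in $V$ for all $j$.

Trial $j$ *succeeds* if $\tilde u^V_T[\zeta,0]\le h$ for the marks above $w_j$. Since $w_j+h\le f_{j+1}$, its outcome is decided by the marks up to $f_{j+1}$. Given the earlier trials, it succeeds with probability at least $1/2$. All trials thus fail with probability at most $2^{-K}$.

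If trial $j$ succeeds and $n_{w_j}\le\zeta$, comparison and Eq. (11) give $u^V_T[\eta,f]\le w_j+h\le f+H$. ∎

## 4 From the transient to the steady state

This section proves Theorem 1. We first pass from the mean of $u_t$ to its maximum. A density fluctuation then yields a finite-size criterion at a higher density. Finally we iterate the criterion to infinite times.

### 4.1 Mean and maximal activity

**Lemma 2.** *Fix $s$ with $1/\omega<s\le3$. There is $a'<\omega$ such that, for large $M$ and $L=M^s$, the bound $U(\rho,t)\le M$ implies*

$$\mathbb P\big(\max_{V_L}u_t\le L^{a'}\big)\ge0.9 .$$

*Proof.* Write $S_\ell(x)=\max_{V_\ell(x)}u_t$, and let $m(\ell)$ be the $0.9$-quantile of $S_\ell(0)$. We show that for every $\gamma>0$, large $M$, and $1\le r\le L\le M^3$,

$$m(L)\le M^\gamma\big[(L/r)^DM+m(r)+r^\omega\big].\tag{16}$$

Put $Q=\lceil M^{\gamma/(10D)}\rceil$ and $K=Q^D$. Consider scales $\ell=Q^i$ with $i\ge1$ and $2\ell\le r$, and boxes $V=V_{2\ell}(x)\subset V_{10M^3}$. Let $X=K\ell^\omega$.

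*Choice of a target.* Since $u_t^V[\eta,0]\le u_t$, Eq. (14) shows that there is an $(m(r),t)$-quiet configuration $\zeta$ on $V$ with $\|G(\zeta-\rho)\|\le X$. With probability tending to one, the actual initial state satisfies $\|G(\eta-\rho)\|\le X$ in all these boxes.

*A family of boundary conditions.* Cover $\partial V$ by $J$ boxes $V_{\ell/Q}(z_j)$ with $z_j\in\partial V$, where $J$ is of order $Q^{D-1}$. Take integers $0\le g_j\le M^{12}$, with mean $\bar g$. Let $\phi$ be harmonic in $V$, with boundary values $\sum_jg_j\mathbf 1_{V_{\ell/Q}(z_j)}$.

Then $\phi\le J\bar g$ everywhere. The bound on the exit distribution gives $\phi\le C\bar g$ on $V_\ell(x)$. The surface

$$f=\phi+G(\eta-\zeta)+2X$$

satisfies $\eta+\Delta f=\zeta$ and $\phi\le f\le\phi+4X$. Lemma 1 applies, conditionally on $\eta$, with

$$F=J\bar g+4X,\qquad H=\bar g+C_1K^5\big(m(r)+r^\omega\big),$$

where $C_1$ is a large constant. Indeed $F+H\le CKH$, so both conditions on $H$ hold.

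There are at most $M^{CJ}$ choices of $\ell$, $x$ and $(g_j)$, while $K/(J\ln M)\to\infty$. With probability tending to one, the conclusion of Lemma 1 therefore holds for all choices at once.

*A mean value inequality.* By Markov's inequality, $u_t\le M^{11}$ on $V_{20M^3}$ with probability tending to one. We may then choose $g_j=\lceil S_{\ell/Q}(z_j)\rceil$. This gives $u_t\le f$ on $\partial V$, and comparison yields

$$S_\ell(x)\le\frac CJ\sum_jS_{\ell/Q}(z_j)+CK^5\big(m(r)+r^\omega\big).\tag{17}$$

Let $\ell$ now be the largest power of $Q$ not exceeding $r/2$, or $\ell=1$ if there is none. Iterate Eq. (17) down to scale one, which takes at most $30D/\gamma$ steps. Then use $S_1(z)\le\sum_{y\in V_1(z)}u_t(y)$. For $x\in V_L$ we obtain

$$S_\ell(x)\le C_\gamma\big[Z(x)+K^5(m(r)+r^\omega)\big],$$

where $Z(x)\ge0$ is a fixed linear combination of values of $u_t$ with $\mathbb EZ(x)\le3^DM$.

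Cover $V_L$ by $C(QL/r)^D$ boxes of radius $\ell$, and apply Markov's inequality to the sum of their $Z(x)$. Since $K^5\le CM^{\gamma/2}$, Eq. (16) follows.

*Iteration.* Apply Eq. (16) along the scales $M^{sj/k}$, $j=0,\dots,k$, starting from $m(1)\le CM$. The result is

$$m(M^s)\le CM^{k\gamma}\big[M^{1+Ds/k}+M^{s\omega(1-1/k)}\big].$$

Because $s\omega>1$, we can choose first $k$ large and then $\gamma$ small so that both exponents are below $s\omega$. ∎

### 4.2 Finite-size criterion

We say that $\mathcal P(r,H,T,p)$ holds if

$$\mathbb P\big(u^\Lambda_T[\eta,f]\not\le f+H\big)\le p\,|\Lambda|$$

for every finite $\Lambda$, every integer configuration $\eta$, and every surface $f\le H$ with $\eta+\Delta f\le r$ in $\Lambda$. This property can be verified in a single box.

**Lemma 3.** *Let $V$ be a box containing $0$. Let $b\ge0$ on $\bar V$, with $b(0)=0$ and $b\ge2H$ on $\partial V$. Suppose that*

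$$\mathbb P\big(u^V_T[\eta,f+b](0)>f(0)+H\big)\le p$$

*whenever $0\le f\le H$ and $\eta+\Delta f\le r$ in $V$. Then $\mathcal P(r,H,T,p)$ holds.*

*Proof.* The values of $\eta$ outside $\Lambda$ do not affect $u^\Lambda$. We lower them so that $\eta+\Delta f\le r$ everywhere. Except with probability $p|\Lambda|$, the translated local bound then holds around every $x\in\Lambda$.

On this event, comparison shows that $u^\Lambda_\tau\le f+2H$ implies $u^\Lambda_\tau\le f+H$, for each $\tau\le T$. Since $u^\Lambda_\tau$ is continuous in $\tau$, it cannot exceed $f+H$ up to time $T$. ∎

The next step produces the gain in density. If most Poisson states are quiet, then so is some state that carries a typical excess of particles.

**Lemma 4.** *Fix $a$ with $\max\{a',5\omega/6\}<a<\omega$. Suppose that $L$ is large and that $\mathbb P(u_T^{V_L}[\eta,0]\le L^{a'})\ge0.9$ for the Poisson state of density $\rho$. Then $\mathcal P(\rho+4\epsilon,L^a,T,L^{-10})$ holds with $\epsilon=c_2L^{-D/2}$, for a constant $c_2>0$.*

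*Proof.* By Eq. (13), the sum $G(\eta-\rho)(0)$ has variance at least $cL^{2\omega}$, and its coefficients are $o(L^\omega)$. By the central limit theorem it exceeds $c_1L^\omega$ with probability at least $0.4$, if $c_1$ is small.

Together with Eq. (14), this shows that there is an $(L^{a'},T)$-quiet configuration $\zeta$ with

$$G(\zeta-\rho)(0)\ge c_1L^\omega,\qquad\|G(\zeta-\rho)\|\le L^\omega\ln^2L .$$

For small $c_2$, the function $\psi=G(\zeta-\rho-4\epsilon)$ satisfies $\psi(0)\ge c_1L^\omega/2$. Put $b=\max\psi-\psi$, and move the origin to a maximizer of $\psi$. Then $b\ge0$ and $b(0)=0$, while $b\ge c_1L^\omega/2\ge2L^a$ on the boundary. Furthermore $\Delta b=\zeta-\rho-4\epsilon$.

Thus $\eta+\Delta f\le\rho+4\epsilon$ implies $\eta+\Delta(f+b)\le\zeta$. Apply Lemma 1 to $f+b$ with

$$F=5L^\omega\ln^2L,\qquad K=\lceil\ln^2L\rceil,\qquad H=L^a .$$

Its conditions hold because $a>a'$ and $2a>5\omega/3$. The failure probability is below $L^{-10}$, and Lemma 3 completes the proof. ∎

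### 4.3 Renormalization

The criterion reproduces itself on a larger scale, with almost no loss in density or speed. Put

$$H=L^a,\quad L'=L^{21/20},\quad H'=L'^a,\quad\sigma=H^{19/20},\quad n=\Big\lfloor\frac{H'}{H+2\sigma}\Big\rfloor-1 .$$

**Lemma 5.** *Suppose that $L$ is large and that $\mathcal P(r,H,T,L^{-10})$ holds. Let $V=V_{L'}$. If $\eta+\Delta f\le r$ in $V$ and $0\le f\le H'\ln^3L'$ on $\bar V$, then*

$$\mathbb P\big(u^V_{nT}[\eta,f]\not\le f+H'\big)\le L'^{-10}.\tag{18}$$

*Moreover, $\mathcal P(r-2L'^{a-2},H',nT,L'^{-10})$ holds.*

*Proof.* Let $w_k=f+k(H+2\sigma)$ for $0\le k\le n+1$. These surfaces are bounded by $F=2H'\ln^3L'$. Since $2\omega/3<4a/5$, we have

$$\sqrt{FL'^{2\omega/3}}\le H'^{0.9}=H^{0.945}.$$

Call step $k$ *regular* if $\|G\mathcal N_{w_k}\|\le\sigma$. By Eq. (15), all steps are regular, except with a probability smaller than any power of $1/L$.

Step $k$ *succeeds* if $u^V_T[\eta,w_k]\le w_{k+1}$. This is decided by the marks up to $w_{k+1}$. For a regular step, the surface $g_k=G\mathcal N_{w_k}+\sigma$ satisfies

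$$0\le g_k\le2\sigma\le H,\qquad n_{w_k}+\Delta g_k=\eta+\Delta f\le r .$$

By Eq. (11) and the assumed criterion, a regular step fails with conditional probability at most $L^{-10}|V|$. The probability that two regular steps among $k=0,\dots,n$ fail is therefore at most

$$\big[(n+1)L^{-10}|V|\big]^2\le L^{-13}.$$

Suppose the process lies below $w_k$ at time $\tau$. If step $k$ succeeds, it lies below $w_{k+1}$ at time $\tau+T$. If the step fails, it still lies below $w_{k+1}$ at time $\tau$. With at most one failure we thus obtain $u^V_{nT}[\eta,f]\le w_{n+1}\le f+H'$. This proves Eq. (18).

The last statement follows from Eq. (18) and Lemma 3, with $b(y)=2H'|y|^2/L'^2$. ∎

### 4.4 Steady state activity

We now complete the proof of Theorem 1. Let $U(\rho,t)\le M$ and $L=M^s$, with $s$ slightly above $1/\omega$. Lemmas 2 and 4 give $\mathcal P(\rho+4\epsilon,L^a,t,L^{-10})$.

Iterating Lemma 5 gives $\mathcal P(r_j,H_j,T_j,L_j^{-10})$, with $L_j=L^{(21/20)^j}$, $H_j=L_j^a$ and $T_0=t$. The total loss of density is at most $CL^{a-2}\le\epsilon$, because $a-2<-D/2$. In each step the ratio $H_j/T_j$ grows by a factor $1+O(H_j^{-1/20})$. For large $L$ and all $j$ we therefore have

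$$r_j\ge\rho+3\epsilon,\qquad L^a/t\le H_j/T_j\le2L^a/t .\tag{19}$$

Let $\eta$ now be Poissonian with density $\rho'=\rho+\epsilon$. We let $j\to\infty$ at fixed $L$ and $t$. With $W=1+\Delta$ and $q=\lfloor H_j^{1/2}\rfloor$, define

$$f(y)=\sum_{k<q}W^k(\eta-\rho')(y)+\frac{H_j}2+H_j\ln^2L_j\,\frac{|y|^2}{L_j^2}.$$

Then

$$\eta+\Delta f=\rho'+W^q(\eta-\rho')+H_jL_j^{-2}\ln^2L_j .$$

With probability tending to one, the following statements hold.

- The first sum in $f$ is at most $q\ln L_j\le H_j/2$ in modulus on $\bar V_{L_j}$, by the Poisson tail bound.
- We have $|W^q(\eta-\rho')|\le\epsilon$ on $V_{L_j}$. This follows from Eq. (7) and $\sum_yW^q(x,y)^2\le Cq^{-1/2}$.
- On $\partial V_{L_j}$ we have $u_{T_j}\le2DT_j\ln L_j\le f$, by Eqs. (12) and (19).

Hence $0\le f\le H_j\ln^3L_j$ and $\eta+\Delta f\le\rho+3\epsilon\le r_{j-1}$. Comparison and Eq. (18) give

$$u_{T_j}(0)\le f(0)+H_j\le2H_j$$

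with probability tending to one. By Eq. (12) the variables $u_{T_j}(0)/T_j$ are uniformly integrable. We conclude that

$$v\big(\rho+c_2L^{-D/2}\big)\le4L^a/t .\tag{20}$$

Insert $L=M^s$ with $s$ sufficiently close to $2/(4-D)$. Since $v$ is nondecreasing, Eq. (4) follows.

Finally, suppose $t\ge M^{(4+D)/(4-D)+\kappa}$. For $s$ sufficiently close to $2/(4-D)$ we then have $t>L^{a'}|V_L|$. The total speed in Eq. (10) is at least one until the system in $V_L$ stops. On the event $u_t^{V_L}[\eta,0]\le L^{a'}$ it has therefore stopped by time $t$.

The hypothesis of Lemma 4 then holds for every $T\ge t$, and so does Eq. (20) with $T$ in place of $t$. Letting $T\to\infty$ gives $v=0$. ∎

## 5 Comparison with flat initial states

We now prove Theorem 2. Let $\eta$ be Poissonian with density $\rho$, independent of $\zeta$. In a finite set $\Lambda$, park $\eta$ into $\zeta$, starting from the zero surface. This terminates because the particles eventually leave $\Lambda$. Call the result $w$. By comparison and Eq. (11),

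$$\mathbb E\,u_t^\Lambda[\eta,0](0)\le\mathbb E\,w(0)+U_\zeta(t).$$

It remains to bound $\mathbb E\,w(0)$ uniformly in $\Lambda$. For independent occupation numbers, the sharp order $\epsilon^{1-4/D}$ is known for the parking model [9]. The following argument allows correlated targets at the price of a logarithm.

Put $\xi=\zeta-\eta-\epsilon$, and let $G$ be the Green function of $V=V_L(x)$. Wherever $w>0$ we have $n_w=\zeta$. By Eq. (9), the function

$$w(y)-\epsilon|y-x|^2+G\xi(y)-G\mathcal N_w(y)$$

is therefore harmonic on $V\cap\{w>0\}$. If $w\le\epsilon L^2$ on $\bar V$, the maximum principle gives

$$w(x)\le2\|G\xi\|+2\|G\mathcal N_w\| .\tag{21}$$

Let $L_i=3^i$, and let $E_i$ be the event that $w\le\epsilon L_i^2$ on $V_{L_{i+1}}$. Since $\Lambda$ is finite, $E_i$ occurs for all large $i$.

On $E_i$, Eq. (21) holds with $L=L_i$ for every $x\in V_{L_i}$. If $E_{i-1}$ fails, one of the two norms must exceed $\epsilon L_i^2/36$ for some such $x$. For $\epsilon L_i^{D/2}\ge1$, Eqs. (14) and (15) thus give

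$$\mathbb P(E_i\setminus E_{i-1})\le CL_i^{2D}\Big[e^{-c\epsilon L_i^{D/2}}+e^{-cL_i^{\omega/6}}\Big].$$

Let $i_0$ be the first index with $\epsilon L_i^{D/2}\ge C_2|\ln\epsilon|$. For large $C_2$,

$$\mathbb E\,w(0)\le\epsilon L_{i_0}^2+\sum_{i>i_0}\epsilon L_i^2\,\mathbb P(E_i\setminus E_{i-1})\le C\epsilon^{1-4/D}|\ln\epsilon|^{4/D}.$$

Letting $\Lambda\uparrow\mathbb Z^D$ proves Eq. (8). ∎

## 6 Critical exponents

The table compares Eq. (2) with the Manna class estimates of [1]. No new numerical data are used.

| | $D=1$ | $D=2$ | $D=3$ |
|---|---|---|---|
| $\beta$, from [1] | 0.382(19) | 0.639(9) | 0.840(12) |
| $\beta/\nu_\parallel$, from [1] | 0.204(18) | 0.522(14) | 0.777(22) |
| measured $\alpha$, from [1] | 0.141(24) | 0.419(15) | 0.745(17) |
| $\alpha^*$, Eq. (2) | 0.113(5) | 0.390(3) | 0.716(3) |

In each dimension $\alpha^*$ lies below $\beta/\nu_\parallel$. Given these values, the inequality (6) alone rules out Eq. (1) for random initial states.

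The measured exponents agree with $\alpha^*$ within two error bars, but all three lie above it. Equation (6) forbids this asymptotically, if activated random walk shares the tabulated $\beta$. We therefore expect them to be effective exponents that drift downwards at later times. The one-dimensional estimates are the least reliable [3,5].

The condition $\beta/\nu_\parallel\ge\alpha^*$ has a simple meaning. Using the scaling relation $\nu_\parallel=\beta+2\nu_\perp-1$ (see [7]), it becomes $\nu_\perp\le2/D$. The anomaly thus appears when Poissonian fluctuations are relevant in the sense of the Harris criterion. Equation (2) is obtained from Eq. (1) by replacing $\nu_\perp$ with $2/D$.

## 7 Concluding remarks and outlook

The critical decay from a random state is constrained by the steady state equation of state. The inequality $\alpha\le\alpha^*$ follows from the microscopic dynamics, without knowledge of the critical density. Under the assumptions of Corollary 2 it is an equality, and $\alpha$ is no longer an independent exponent.

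Two limitations remain. First, the assumptions of Corollary 2 are not proved here. Hypothesis (S) is supported by simulations of the Manna model with flat and natural initial states [3]. Second, the proofs concern activated random walk with all particles initially active. Their extension to the Manna sandpile and the conserved lattice gas rests on universality.

The scaling argument of Section 1.2 also suggests a new universal scaling function for relaxation from random states, with scaling variable $t\,(\rho-\rho_{\rm c})^{\beta+(4-D)/D}$. Its determination is left for future work.

## References

1. S. Lübeck, *Universal scaling behavior of non-equilibrium phase transitions*, Int. J. Mod. Phys. B **18**, 3977 (2004); cond-mat/0501259.
2. M. Rossi, R. Pastor-Satorras, and A. Vespignani, Phys. Rev. Lett. **85**, 1803 (2000).
3. M. Basu, U. Basu, S. Bondyopadhyay, P. K. Mohanty, and H. Hinrichsen, Phys. Rev. Lett. **109**, 015702 (2012).
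4. D. Hexner and D. Levine, Phys. Rev. Lett. **114**, 110602 (2015).
5. P. Grassberger, D. Dhar, and P. K. Mohanty, Phys. Rev. E **94**, 042314 (2016).
6. P. Le Doussal and K. J. Wiese, Phys. Rev. Lett. **114**, 110601 (2015); K. J. Wiese, arXiv:2401.09123.
7. D. Tapader, P. Pradhan, and D. Dhar, *Density relaxation in conserved Manna sandpiles*, arXiv:2011.01173.
8. M. Cabezas, L. T. Rolla, and V. Sidoravicius, J. Stat. Phys. **155**, 1112 (2014).
9. A. Bou-Rabee and C. Panagiotis, *Sharpness and critical scaling of parking*, arXiv:2609.02820.
10. D. Toussaint and F. Wilczek, J. Chem. Phys. **78**, 2642 (1983).
11. L. T. Rolla, *Activated random walks on $\mathbb Z^d$*, Probab. Surv. **17**, 478 (2020).
12. A. B. Harris, J. Phys. C **7**, 1671 (1974); J. T. Chayes, L. Chayes, D. S. Fisher, and T. Spencer, Phys. Rev. Lett. **57**, 2999 (1986).
13. L. T. Rolla, V. Sidoravicius, and O. Zindy, Ann. Henri Poincaré **20**, 1823 (2019).
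14. L. A. Caffarelli, P. E. Souganidis, and L. Wang, Comm. Pure Appl. Math. **58**, 319 (2005).
15. T. Bodineau and A. Teixeira, *Interface motion in random media*, arXiv:1311.5138.
16. A. Stauffer and L. Taggi, Ann. Probab. **46**, 2190 (2018).
17. G. F. Lawler and V. Limic, *Random Walk: A Modern Introduction* (Cambridge University Press, 2010).
18. D. A. Freedman, Ann. Probab. **3**, 100 (1975); for continuous time, K. Dzhaparidze and J. H. van Zanten, Stochastic Process. Appl. **93**, 109 (2001).
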